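\documentclass[a4paper, 11pt]{amsproc}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\ImNew}{Im}
\renewcommand{\Im}{\ImNew}
\DeclareMathOperator{\ReNew}{Re}
\renewcommand{\Re}{\ReNew}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sep}{sep}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Short Proofs of Matsusaka's Formulas for the Hyperbolic Rademacher Symbol}
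\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka established a limit formula for the hyperbolic Eisenstein series of weight $2$, together with an integral expression and two explicit formulas for the hyperbolic Rademacher symbol of Duke--Imamo\={g}lu--T\'{o}th.

We give short proofs of all four results. The limit formula is obtained by averaging the residue theorem over the curves equidistant from a closed geodesic and applying the maximum principle. It requires no exponential sums, Bessel functions, or spectral theory. The formula in terms of continued fractions comes from a single count of reduced quadratic irrationals.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

Let $\Gamma := \SL_2(\mathbb{Z})$ act on the upper half-plane $\bbH$, and write $z = x+iy$, $q = e^{2\pi i z}$, and $f' = (2\pi i)^{-1} df/dz$. The logarithmic derivative $E_2 := \Delta'/\Delta$ of the discriminant function is not modular, but
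\[
	E_2^*(z) := E_2(z) - \frac{3}{\pi y}
\]
has weight $2$. Hecke obtained $E_2^*$ as a limit of real analytic Eisenstein series. The integrals of $E_2$ from $z$ to $\sigma z$, for $\sigma \in \Gamma$, lead to the Dedekind and Rademacher symbols, and Ghys~\cite{Ghy07} identified the latter with the linking number of a modular knot and the trefoil. To treat two modular knots, Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT17} replaced $E_2$ by a function attached to a closed geodesic, as follows.

Throughout, $\gamma = \smat{a & b \\ c & d} \in \Gamma$ is a hyperbolic element with $c > 0$ and $a+d > 2$, and $w_\gamma > w'_\gamma$ are its fixed points. We assume that it is \emph{primitive}, meaning that the stabilizer of $w_\gamma$ is $\Gamma_\gamma := \{\pm \gamma^n \mid n \in \mathbb{Z}\}$. We put
\[
	D := (a+d)^2 - 4, \qquad \ell := 2 \log (cw_\gamma + d), \qquad Q_\gamma(X,Y) := cX^2 + (d-a)XY - bY^2.
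\]
The map $g \mapsto Q_\gamma \circ g$ identifies $\Gamma_\gamma \backslash \Gamma$ with the $\Gamma$-equivalence class $\calC$ of $Q_\gamma$. For $Q = [A,B,C] \in \calC$, we put $\sgn(Q) := \sgn(A)$ and denote the roots of $Q(z,1)$ by $w_Q > w'_Q$. They are conjugate quadratic irrationals. Let $j_m = q^{-m} + O(q)$ be the usual polynomials in the modular $j$-function, and set
\[
	F_\gamma(z) := \sum_{m=0}^\infty \widetilde{\val}_m(\gamma) q^m, \qquad \widetilde{\val}_m(\gamma) := \int_{\tau_0}^{\gamma \tau_0} j_m(\tau) \frac{-\sqrt{D}\, d\tau}{Q_\gamma(\tau,1)} \quad (\tau_0 \in \bbH).
\]
With $R_\gamma(\sigma, z) := \int_z^{\sigma z} F_\gamma(\tau) d\tau$, the \emph{hyperbolic Dedekind and Rademacher symbols} are
\[
	\Phi_\gamma(\sigma) := \frac{2}{\pi} \lim_{y \to \infty} \Im R_\gamma(\sigma, iy), \qquad \Psi_\gamma(\sigma) := \lim_{k \to \infty} \frac{\Phi_\gamma(\sigma^k)}{k}.
\]

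The purpose of this article is to give short proofs of the four main theorems of Matsusaka~\cite[Theorems 1.1--1.4]{Mat24}. The first is the counterpart of Hecke's formula. It concerns the weight $2$ version of Parson's series~\cite{Par93},
\[
	E_\gamma(z,s) := \sum_{Q \in \calC} \frac{\sgn(Q) y^s}{Q(z,1) |Q(z,1)|^s}, \qquad s > 0.
\]

\begin{thm}\label{main1}
	The series $F_\gamma$ is holomorphic on $\bbH$, and for every $z \in \bbH$,
	\[
		\lim_{s \to 0^+} E_\gamma(z,s) = -\frac{2}{\sqrt{D}} \big( F_\gamma(z) - \ell E_2^*(z) \big).
	\]
	Above the geodesics joining $w'_Q$ to $w_Q$ $(Q \in \calC)$, this limit agrees with a locally harmonic Maass form of weight $2$ on $\Gamma$.
\end{thm}

The other three evaluate $\Psi_\gamma$. For $x \in \mathbb{R}$, let $\calC(x) := \{Q \in \calC \mid w'_Q < x < w_Q\}$, and let $\calC(\infty) := \emptyset$.

\begin{thm}\label{main2}
	If $\sigma \in \Gamma$ is hyperbolic and $z_0 \in \bbH$, then
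	\[
		\Psi_\gamma(\sigma) = 4 \lim_{k \to \infty} \Re \int_{\sigma^k z_0}^{\sigma^{k+1} z_0} \frac{1}{2\pi i} F_\gamma(z) dz.
	\]
\end{thm}

\begin{thm}\label{main3}
	If $\sigma \in \Gamma$ is hyperbolic with attracting fixed point $w_\sigma^\infty$, then $\calC(\sigma^{-1}\infty)$ is finite and
	\[
		\Psi_\gamma(\sigma) = \Phi_\gamma(\sigma) + 2 \, \# \big( \calC(\sigma^{-1} \infty) \cap \calC(w_\sigma^\infty) \big).
	\]
\end{thm}

\begin{thm}[Theorem~\ref{explicit}]\label{main4}
	Suppose that
	\begin{align}\label{products}
		\gamma = \pmat{a_0 & 1 \\ 1 & 0} \cdots \pmat{a_{2n-1} & 1 \\ 1 & 0}, \qquad \sigma = \pmat{b_0 & 1 \\ 1 & 0} \cdots \pmat{b_{2m-1} & 1 \\ 1 & 0}
	\end{align}
	with integers $a_i, b_j \geq 1$. Then
	\begin{align}\label{min-formula}
		\Psi_\gamma(\sigma) = -2 \Bigg( \sum_{i=0}^{2n-1} \sum_{j=0}^{2m-1} \min(a_i, b_j) - \psi_\gamma(\sigma) \Bigg),
	\end{align}
	where the integer $\psi_\gamma(\sigma)$ is given by \eqref{psi} and lies in $[0, 2mn]$. The symbol $\Psi_\gamma$ takes a negative even value at every hyperbolic element.
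\end{thm}

In~\cite{Mat24}, Theorem~\ref{main1} is proved through Fourier expansions. The coefficients are conditionally convergent series of exponential sums and Bessel functions. They are controlled by Hooley's estimate~\cite{Hoo63}, which rests on bounds for Kloosterman sums, and they are identified through the analytic continuation of Niebur's Poincar\'{e} series, following~\cite{DIT11}. Mono's version for twisted traces~\cite{Mon20} also proceeds by Fourier expansion.

We instead integrate the kernel $K(z,\tau) = j'(z)/(j(\tau) - j(z))$ along a curve equidistant from the closed geodesic of $\gamma$. The residues met as the curve moves are the terms of the formal series $E_\gamma(z,0)$. An average over all such curves inserts the convergence factors, and gives an exact formula for $E_\gamma(z,s)$ involving the integral of $K$ against a nonnegative density on $\Gamma \backslash \bbH$. By the maximum principle, this density becomes constant as $s \to 0^+$. No rate of convergence is needed. From the theory of modular forms we use only the basic properties of $j$, the modularity of $E_2^*$, and the generating series \eqref{AKN} of the $j_m$.

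For Theorem~\ref{main4}, we keep Matsusaka's plan of following $\Phi_\gamma$ along the Euclidean algorithm. He evaluates each step by a case analysis over the preperiods of continued fractions and of their conjugates. We observe that the step vanishes at $x = 1$, after which only integer translates of reduced numbers have to be counted. Theorems~\ref{main2} and~\ref{main3} already have short proofs in~\cite{Mat24}, given a formula for $R_\gamma$ from~\cite{DIT17}. We follow that argument, and include a direct proof of the part of the formula that it needs.

Several other ideas are borrowed. Moving a contour across the poles of $K$ is how Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT10, DIT17} obtained the period functions of $F_\gamma$, and Lemma~\ref{residue} is a variant of their argument. Lemma~\ref{mean} is a differentiated case of Rohrlich's Jensen formula~\cite{Roh84}. The limit in Lemma~\ref{equi} amounts to the residue of the hyperbolic Eisenstein series of weight $0$, which is known from its spectral expansion~\cite{JKP10}. Our proof of it is in the spirit of Patterson's limits of normalized Poincar\'{e} series~\cite{Pat76}. Restoring modularity by a sum over half-discs, as in Proposition~\ref{cocycle}, is familiar from locally harmonic Maass forms~\cite{BKK15, Mon21}. It also appears in Matsusaka's recent construction of modular integrals for individual modular knots~\cite{Mat26}. For other combinatorial descriptions of intersection and linking numbers, see Rickards~\cite{Ric21} and Simon~\cite{Sim25}.

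Section~\ref{s2} proves Theorem~\ref{main1}, Section~\ref{s3} proves Theorems~\ref{main2} and~\ref{main3}, and Section~\ref{s4} proves Theorem~\ref{main4}. We do not revisit the parabolic, elliptic, and weight $0$ series that are also discussed in~\cite{Mat24}.

\section{Hyperbolic Eisenstein series of weight $2$}\label{s2}

\subsection{Angles}

For $Q = [A,B,C] \in \calC$, we put
\begin{align*}
	\theta_Q(z) &:= \arg \frac{z - w_Q}{z - w'_Q} = \int_{w'_Q}^{w_Q} \frac{y \, dt}{|z-t|^2} \in (0,\pi),\\
	\omega_Q(z) &:= \frac{1}{z - w_Q} - \frac{1}{z - w'_Q} = \frac{\sgn(Q) \sqrt{D}}{Q(z,1)}.
\end{align*}
Thus $\theta_Q(z)$ is the angle that $[w'_Q, w_Q]$ subtends at $z$, and the geodesic $S_Q$ joining the two roots is the locus $\theta_Q = \pi/2$. Since $\sin \theta_Q = y |\omega_Q|$, we have
\begin{align}\label{E-angle}
	D^{(1+s)/2} E_\gamma(z,s) = \sum_{Q \in \calC} \omega_Q(z) \sin^s \theta_Q(z).
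\end{align}

Two elementary properties will be used. First, \emph{given $\varepsilon > 0$ and a compact subset of $\bbH$, all but finitely many $\theta_Q$ are less than $\varepsilon$ on it}. Indeed, the interval $[w'_Q, w_Q]$ has length $\sqrt{D}/|A|$. If the integral is at least $\varepsilon$, this interval is neither too short nor too far away, which bounds $A$ and $B$. Second, for $g \in \Gamma$,
\begin{align}\label{angle-trans}
	\theta_Q(gz) = \begin{cases}
		\theta_{Q \circ g}(z) &\text{if } Q \circ g \notin \calC(g^{-1}\infty),\\
		\pi - \theta_{Q \circ g}(z) &\text{if } Q \circ g \in \calC(g^{-1}\infty).
	\end{cases}
\end{align}
This holds because $\theta_Q/\pi$ is the harmonic measure of $[w'_Q, w_Q]$, and $g^{-1}$ maps this interval onto the arc that joins the roots of $Q \circ g$ and avoids $g^{-1}\infty$. The sign of $Q \circ g$ at $g^{-1}\infty$ is $\sgn(Q)$, so the second case occurs exactly when $\sgn(Q \circ g) \neq \sgn(Q)$.

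On $\bbH$ we use the coordinate
\[
	\zeta = r + i\phi := \log \frac{\tau - w_\gamma}{\tau - w'_\gamma}, \qquad \phi = \theta_{Q_\gamma}(\tau), \qquad d\zeta = \frac{\sqrt{D}\, d\tau}{Q_\gamma(\tau,1)}.
\]
The element $\gamma$ acts by $\zeta \mapsto \zeta - \ell$. Hence $\Gamma_\gamma \backslash \bbH$ is the cylinder $(\mathbb{R}/\ell\mathbb{Z}) \times (0,\pi)$, with hyperbolic area element $d\mu = dr \, d\phi/\sin^2 \phi$. Let $L_\phi$ be the circle of height $\phi$ on this cylinder. Then $\widetilde{\val}_m(\gamma) = \int_{L_{\pi/2}} j_m \, dr$.

\subsection{The residue theorem}

We put
\[
	K(z,\tau) := \frac{j'(z)}{j(\tau) - j(z)}, \qquad M_\phi(z) := \int_{L_\phi} K(z,\tau) \, dr.
\]
The function $M_\phi$ is holomorphic and of weight $2$ on the open set $U_\phi$ of those $z$ whose orbit misses $L_\phi$. Each $z$ lies in $U_\phi$ for all but countably many $\phi$. For $\tau$ in a compact set and $y$ large, we have the uniformly convergent expansion~\cite{AKN97}
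\begin{align}\label{AKN}
	K(z,\tau) = \sum_{m=0}^\infty j_m(\tau) q^m.
\end{align}

\begin{lem}\label{residue}
	The series $F_\gamma$ converges on $\bbH$. For $0 < \phi < \pi$ and $z \in U_\phi$, we have
	\begin{align}\label{sharp}
		F_\gamma(z) = M_\phi(z) - \sum_{\substack{\sgn(Q) > 0 \\ \theta_Q(z) > \phi}} \omega_Q(z) - \sum_{\substack{\sgn(Q) < 0 \\ \theta_Q(z) > \pi - \phi}} \omega_Q(z).
	\end{align}
\end{lem}

\begin{proof}
	Call the right-hand side $f_\phi(z)$. For $Q = Q_\gamma \circ g$, the point $gz$ of the cylinder has height $\theta_Q(z)$ if $\sgn(Q) > 0$ and $\pi - \theta_Q(z)$ if $\sgn(Q) < 0$, by \eqref{angle-trans}. So the two finite index sets are locally constant on $U_\phi$, and $f_\phi$ is holomorphic there.

	Suppose that $z$ is not an elliptic point. The poles of $K(z,\tau) d\zeta$ on the cylinder are the points $gz$, one for each $Q \in \calC$. They are simple, and $2\pi i$ times the residue at $gz$ is
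	\[
		\frac{j'(z)}{j'(gz)} \frac{\sqrt{D}}{Q_\gamma(gz,1)} = \frac{\sqrt{D}}{Q(z,1)} = \sgn(Q) \omega_Q(z).
	\]
	When $\phi$ increases past this pole, $M_\phi(z)$ changes by $-\sgn(Q) \omega_Q(z)$. At the same moment $Q$ leaves the first sum or enters the second, which cancels the change. Thus $f_\phi = f_{\phi'}$ on $U_\phi \cap U_{\phi'}$, the elliptic points being included by continuity. The $f_\phi$ therefore define one holomorphic function $f$ on $\bbH$.

	For $y$ large and $\phi = \pi/2$, both sums are empty, and \eqref{AKN} gives $f = M_{\pi/2} = F_\gamma$. Hence $f$ has period $1$, and its Fourier series $F_\gamma$ converges to it on all of $\bbH$.
\end{proof}

Next we compute the mean of the kernel over $X := \Gamma \backslash \bbH$, which has area $\pi/3$.

\begin{lem}\label{mean}
	For every $z \in \bbH$, the function $K(z,\cdot)$ is integrable on $X$, and
	\[
		\frac{3}{\pi} \int_X K(z,\tau) \, d\mu(\tau) = E_2^*(z).
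	\]
\end{lem}

\begin{proof}
	At an elliptic point, $j'$ and $E_2^*$ vanish because they have weight $2$, so both sides are zero. For any other $z$, the function $K(z,\cdot)$ has one simple pole on $X$ and tends to $0$ at the cusp, so it is integrable. The $\Gamma$-invariant form $\eta := K(z,\tau) E_2^*(\tau) d\tau$ satisfies
	\[
		d\eta = K(z,\tau) \frac{3i}{2\pi \Im(\tau)^2} \, d\bar{\tau} \wedge d\tau = -\frac{3}{\pi} K(z,\tau) \, d\mu.
	\]
	Apply Stokes' theorem to $X$ with small discs removed around $z$, the elliptic points, and the cusp. As the discs shrink, only the clockwise circle around $z$ contributes, and it gives $-E_2^*(z)$.
\end{proof}

\subsection{The limit formula}

For $0 < s \leq 1$, we average \eqref{sharp} with respect to the probability measure
\[
	d\nu_s(\phi) := \frac{s}{2} \sin^{s-1} \phi \, |\cos \phi| \, d\phi \qquad (0 < \phi < \pi).
\]
It is symmetric about $\pi/2$, and it is chosen so that
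\begin{align}\label{cdf}
	\nu_s\big((0,\theta)\big) = \begin{cases}
		\frac{1}{2} \sin^s \theta &\text{if } \theta \leq \pi/2,\\
		1 - \frac{1}{2} \sin^s \theta &\text{if } \theta > \pi/2.
	\end{cases}
\end{align}
By \eqref{angle-trans}, the function
\[
	\rho_s(\tau) := \frac{s}{2} \sum_{Q \in \calC} \sin^{1+s} \theta_Q(\tau) \, |\cos \theta_Q(\tau)|
\]
is the sum of the translates of $\frac{s}{2} \sin^{1+s} \phi \, |\cos \phi|$ over $\Gamma_\gamma \backslash \Gamma$. It is therefore $\Gamma$-invariant, and unfolding gives
\begin{align}\label{unfold}
	\int_X f \rho_s \, d\mu = \int_0^\pi \int_{L_\phi} f \, dr \, d\nu_s(\phi)
\end{align}
whenever $f \geq 0$ or $f\rho_s$ is integrable. In particular, $\int_X \rho_s \, d\mu = \ell$.

\begin{lem}\label{equi}
	The functions $\rho_s$ $(0 < s \leq 1)$ are uniformly bounded on $\bbH$, and $\rho_s \to 3\ell/\pi$ pointwise as $s \to 0^+$. The series \eqref{E-angle} converges absolutely.
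\end{lem}

\begin{proof}
	We compare $\rho_s$ with the $1$-periodic function
	\[
		h_s := \frac{s}{2} \sum_{Q \in \calC} \theta_Q^{1+s} \geq \rho_s.
	\]
	Implied constants below do not depend on $s$. Fix a closed disc inside a fundamental domain. On it, all but finitely many $\theta_Q$ are less than $1$, so $h_s \ll \rho_s + 1$ there. The integral of $h_s$ over the disc is thus bounded. Each $\theta_Q$ is positive and harmonic, so Harnack's inequality gives
	\[
		\theta_Q(z)^{1+s} \leq e^{2 d_{\mathrm{hyp}}(z,\tau)} \theta_Q(\tau)^{1+s} \qquad (z, \tau \in \bbH),
	\]
	where $d_{\mathrm{hyp}}$ is the hyperbolic distance. It follows that each series $h_s$ converges locally uniformly, and that the family $(h_s)$ is locally bounded and equicontinuous. Since $y|\omega_Q| \sin^s \theta_Q \leq \theta_Q^{1+s}$, the series \eqref{E-angle} converges absolutely.

	Each $\theta_Q^{1+s}$ is subharmonic, being a convex function of a harmonic function, and tends to $0$ as $|z| \to \infty$. Let $I := [0,1] + i/2$. The maximum principle, applied to partial sums, shows that $h_s \leq \max_I h_s$ on the half-plane $y \geq 1/2$. This half-plane contains a fundamental domain, so
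	\begin{align}\label{max}
		\rho_s \leq \max_I h_s \quad \text{on } \bbH.
	\end{align}
	This is the uniform bound.

	By the Arzel\`{a}--Ascoli theorem, every sequence $s \to 0^+$ has a subsequence along which $h_s$ converges locally uniformly to a continuous subharmonic function $h$. From $\theta^{1+s} - \sin^{1+s} \theta \, |\cos \theta| \ll \theta^2$ we get $0 \leq h_s - \rho_s \ll s h_1$, so $\rho_s \to h$ as well. By \eqref{max}, the function $h$ attains its maximum over $\bbH$ at a point of $I$, and hence is constant. Bounded convergence gives $\int_X h \, d\mu = \ell$, that is, $h = 3\ell/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
	Fix $z \in \bbH$ and integrate \eqref{sharp} against $\nu_s$. By symmetry, each $\omega_Q$ receives the weight $\nu_s((0,\theta_Q))$, whatever the sign of $Q$. Lemmas~\ref{mean} and~\ref{equi} show that everything converges absolutely. So \eqref{E-angle}, \eqref{cdf}, and \eqref{unfold} yield the exact formula
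	\[
		F_\gamma(z) = \int_X K(z,\tau) \rho_s(\tau) \, d\mu(\tau) - \frac{D^{(1+s)/2}}{2} E_\gamma(z,s) - \sum_{\theta_Q(z) > \pi/2} \big(1 - \sin^s \theta_Q(z) \big) \omega_Q(z).
	\]
	As $s \to 0^+$, the last sum, which is finite, tends to $0$. The integral tends to $\ell E_2^*(z)$ by the same two lemmas and dominated convergence. This proves the limit formula.

	Finally, consider $-\frac{2}{\sqrt{D}} (M_{\pi/2} - \ell E_2^*)$ on $U_{\pi/2} = \bbH \setminus \bigcup_Q S_Q$. It has weight $2$ and is bounded as $y \to \infty$. It is a holomorphic function plus a multiple of $1/y$, so the weight $2$ Laplacian annihilates it. By Lemma~\ref{residue},
	\begin{align}\label{middle}
		M_{\pi/2}(z) = F_\gamma(z) + \sum_{\theta_Q(z) > \pi/2} \omega_Q(z),
	\end{align}
	so its only singularities are jumps along the $S_Q$, where we assign the mean value as usual. It is thus a locally harmonic Maass form in the sense of~\cite{BKK15}. Above all the $S_Q$ the sum in \eqref{middle} is empty, and the form equals our limit.
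\end{proof}

\section{Hyperbolic Rademacher symbol}\label{s3}

\subsection{The cocycle}

If $x \in \mathbb{Q}$ has denominator $k$, then every $Q = [A,B,C] \in \calC(x)$ satisfies $k^{-2} \leq |Q(x,1)| \leq D/(4|A|)$ and $|2Ax + B| < \sqrt{D}$. Hence $\calC(x)$ is finite. The following is due to Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT17}.

\begin{prop}\label{cocycle}
	For every $\sigma \in \Gamma$, we have
	\[
		\Im R_\gamma(\sigma, z) = \sum_{Q \in \calC(\sigma^{-1}\infty)} \Big( \theta_Q(z) - \frac{\pi}{2} \Big), \qquad \Phi_\gamma(\sigma) = -\# \calC(\sigma^{-1}\infty).
	\]
\end{prop}

\begin{proof}
	Write $t_+ := \max(t,0)$. The function
	\[
		H(z) := \Im \int_i^z F_\gamma(\tau) d\tau + \sum_{Q \in \calC} \Big( \theta_Q(z) - \frac{\pi}{2} \Big)_+
	\]
	is continuous, because the sum is locally finite. Since $d\theta_Q = \Im(\omega_Q dz)$, equation \eqref{middle} shows that $dH = \Im(M_{\pi/2}(z) dz)$ off the geodesics. This form is $\Gamma$-invariant, so $H(\sigma z) - H(z)$ is constant in $z$. These constants define a homomorphism $\Gamma \to \mathbb{R}$, which vanishes because $\Gamma$ is generated by elements of finite order. Now insert \eqref{angle-trans} into $H(\sigma z) = H(z)$ and use $t_+ - (-t)_+ = t$. This gives the first formula, and the second follows because $\theta_Q(iy) \to 0$ as $y \to \infty$.
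\end{proof}

\subsection{Integral expression and first explicit formula}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
	The point $w := w_\sigma^\infty$ is not a root of any $Q \in \calC(\sigma^{-1}\infty)$. Otherwise, by Galois conjugation, the roots of $Q$ would be the two fixed points of $\sigma$. But $\sigma$ preserves both arcs between its fixed points, so these points cannot separate $\sigma^{-1}\infty$ from $\infty$.

	On the real line, $\theta_Q$ has boundary value $\pi$ between the roots and $0$ outside. By Proposition~\ref{cocycle}, the function $p(z) := \frac{2}{\pi} \Im R_\gamma(\sigma, z)$ therefore extends continuously to the real points near $w$, and
	\[
		p(w) = \Phi_\gamma(\sigma) + 2 \, \# \big( \calC(\sigma^{-1}\infty) \cap \calC(w) \big).
	\]
	Since $R_\gamma(\sigma^{k+1}, z) - R_\gamma(\sigma^k, z) = R_\gamma(\sigma, \sigma^k z)$, for large $k$ we have
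	\[
		\Phi_\gamma(\sigma^{k+1}) - \Phi_\gamma(\sigma^k) = p(\sigma^k \infty) \longrightarrow p(w).
	\]
	Hence $\Psi_\gamma(\sigma)$ exists and equals $p(w)$, which is Theorem~\ref{main3}. The right-hand side in Theorem~\ref{main2} is $\lim_k p(\sigma^k z_0) = p(w)$.
\end{proof}

\section{Hyperbolic Dedekind symbol}\label{s4}

\subsection{A recurrence}

For $x_1, x_2 \in \mathbb{Q} \cup \{\infty\}$, let $\sep(x_1,x_2)$ be the number of $Q \in \calC$ whose roots separate $x_1$ from $x_2$ on the projective line. This is a $\Gamma$-invariant pseudometric. We put $N(x) := \sep(\infty, x) = \#\calC(x)$. Invariance and Proposition~\ref{cocycle} give
\begin{align}\label{N-rules}
	N(x+1) = N(x), \qquad N(-1/x) = \sep(0,x), \qquad \Phi_\gamma(\sigma) = -N(\sigma\infty).
\end{align}

We recall classical reduction theory (see, for example, \cite{HK13}). A real quadratic irrational $v$ with conjugate $v'$ is \emph{reduced} if $v > 1$ and $-1 < v' < 0$. Every real quadratic irrational is $\Gamma$-equivalent to a reduced one. By Galois' theorem, $v$ is reduced exactly when its continued fraction is purely periodic, and then $-1/v'$ has the reversed period. Suppose that $(a_0, \dots, a_{2n-1})$ is the shortest period of $v$ of even length. Then the reduced numbers in $\Gamma v$ are the $n$ distinct numbers $[a_i, a_{i+1}, \dots]$ with $i$ even, and the stabilizer of $v$ is generated by $-I$ and $\smat{a_0 & 1 \\ 1 & 0} \cdots \smat{a_{2n-1} & 1 \\ 1 & 0}$.

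Now let $\gamma$ be as in \eqref{products}, and extend $(a_i)$ periodically. Since $\gamma$ is primitive, $2n$ is the shortest even period. We put
\[
	\alpha_i^{\pm} := [a_i, a_{i \pm 1}, a_{i \pm 2}, \dots], \qquad t_{i,j} := \begin{cases}
		\alpha_{i+1}^+ &\text{if } i \equiv j \pmod 2,\\
		\alpha_{i-1}^- &\text{if } i \not\equiv j \pmod 2,
	\end{cases}
\]
so that $w_\gamma = \alpha_0^+$ and $w'_\gamma = -1/\alpha_{-1}^-$. Let $\delta(P)$ be $1$ if the statement $P$ holds and $0$ if it fails.

\begin{lem}\label{step}
	Let $\epsilon = (-1)^j$, and let $x = b + 1/\tilde{x}$ with an integer $b \geq 1$ and a rational number $\tilde{x} \geq 1$. Then
	\[
		N(-\epsilon/x) - N(\epsilon x) = 2 \sum_{i=0}^{2n-1} \Big( \min(a_i, b) - \delta(a_i \geq b) \delta(\tilde{x} > t_{i,j}) \Big).
	\]
\end{lem}

\begin{proof}
	For any rational $x > 0$, the left-hand side equals $\sep(0, \epsilon x) - \sep(\infty, \epsilon x)$. Only forms with roots of opposite signs contribute to it. If we write these roots as $\epsilon v, \epsilon v'$ with $v' < 0 < v$, the contribution is $+1$ for $v < x$ and $-1$ for $v > x$. At $x = 1$ the total is $N(-\epsilon) - N(\epsilon) = 0$. Hence, for $x > 1$, it is twice the number of forms with
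	\begin{align}\label{range}
		v' < 0, \qquad 1 < v < x.
	\end{align}

	As $Q_\gamma \circ g$ runs over $\calC$, its roots $g^{-1} w_\gamma$ and $g^{-1} w'_\gamma$ each run once over their orbit. So we add the numbers of solutions $v$ of \eqref{range} in $\Gamma (\epsilon w_\gamma)$ and in $\Gamma (\epsilon w'_\gamma)$, even if these orbits coincide. Since $-\alpha_i^\pm = -a_i - 1/\alpha_{i \pm 1}^\pm$ is equivalent to $\alpha_{i \pm 1}^\pm$, the two orbits are $\Gamma \alpha_j^+$ and $\Gamma \alpha_{j-1}^-$. Their reduced elements are the $\alpha_i^+$ with $i \equiv j$ and the $\alpha_i^-$ with $i \not\equiv j \pmod 2$. Together they form the list $a_i + 1/t_{i,j}$ $(0 \leq i < 2n)$.

	A number $v > 1$ has $v' < 0$ exactly when it is a reduced number minus a nonnegative integer, and this expression is unique. The candidates are therefore
	\[
		v = k + 1/t_{i,j} \qquad (0 \leq i < 2n, \ 1 \leq k \leq a_i).
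	\]
	Such a $v$ is less than $x$ exactly when $k < b$, or $k = b$ and $\tilde{x} < t_{i,j}$. Counting these $k$ proves the lemma.
\end{proof}

\subsection{Second explicit formula}

Let $\sigma$ be as in \eqref{products}; it need not be primitive. Extend $(b_j)$ periodically, put $\beta_j := [b_j, b_{j+1}, \dots]$, and define
\begin{align}\label{psi}
	\psi_\gamma(\sigma) := \sum_{i=0}^{2n-1} \sum_{j=0}^{2m-1} \chi_{i,j}, \qquad \chi_{i,j} := \begin{cases}
		\delta(a_i \geq b_j) \delta(\beta_{j+1} \geq t_{i,j}) &\text{if $j$ is odd},\\
		\delta(a_i \geq b_j) \delta(\beta_{j+1} > t_{i,j}) &\text{if $j$ is even}.
	\end{cases}
\end{align}
Sorted by the parities of $i$ and $j$, these are the four terms in~\cite[Theorem 4.7]{Mat24}.

\begin{thm}[Theorem~\ref{main4}]\label{explicit}
	Formula \eqref{min-formula} holds with this $\psi_\gamma(\sigma)$, and $0 \leq \psi_\gamma(\sigma) \leq 2mn$. Moreover, $\Psi_\gamma$ is negative and even at every hyperbolic element.
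\end{thm}

\begin{proof}
	For $k \geq 1$, put $J := 2mk - 1$, $x_j := [b_j, \dots, b_J]$, and $N_j := N((-1)^j x_j)$. Then $x_0 = \sigma^k \infty$, so $N_0 = -\Phi_\gamma(\sigma^k)$, while $N_{J-1}$ does not depend on $k$. By \eqref{N-rules}, we have $N_{j-1} = N(-(-1)^j/x_j)$. Lemma~\ref{step} thus evaluates $N_{j-1} - N_j$ for $1 \leq j < J$, and summation gives
	\[
		-\Phi_\gamma(\sigma^k) = N_{J-1} + 2 \sum_{j=1}^{J-1} \sum_{i=0}^{2n-1} \Big( \min(a_i, b_j) - \delta(a_i \geq b_j) \delta(x_{j+1} > t_{i,j}) \Big).
	\]
	The number $x_{j+1}$ is the convergent of $\beta_{j+1}$ with $J - j$ partial quotients. It lies above $\beta_{j+1}$ if $j$ is odd, and below if $j$ is even. There are only finitely many pairs $(\beta_{j+1}, t_{i,j})$, so the product of the two $\delta$'s equals $\chi_{i,j}$ once $J - j$ exceeds a constant independent of $k$. Dividing by $k$ and letting $k \to \infty$, we obtain \eqref{min-formula}.

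	For the bound, put $e := (-1)^{i-j}$. The map $(i,j) \mapsto (i+e, j+1)$ preserves $e$ and permutes $\mathbb{Z}/2n\mathbb{Z} \times \mathbb{Z}/2m\mathbb{Z}$. If $\chi_{i+e, j+1} = 1$, then
	\[
		\beta_{j+1} = b_{j+1} + \frac{1}{\beta_{j+2}} \leq a_{i+e} + \frac{1}{t_{i+e, j+1}} = t_{i,j},
	\]
	with strict inequality when $j$ is odd, and so $\chi_{i,j} = 0$. Summing $\chi_{i,j} + \chi_{i+e,j+1} \leq 1$ over all pairs gives $2\psi_\gamma(\sigma) \leq 4mn$. In particular, $\Psi_\gamma(\sigma)$ is even and at most $-4mn$.

	Finally, by the triangle inequality, $\Psi_\gamma(\sigma) = -\lim_k \sep(x, \sigma^k x)/k$ for every cusp $x$ and all hyperbolic $\gamma, \sigma$ with $\gamma$ primitive. The symbol therefore depends only on the conjugacy classes of $\gamma$ and $\pm\sigma$. After conjugating so that both attracting fixed points are reduced, we are in the case \eqref{products}. This proves the last assertion.
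\end{proof}

\begin{ex}
	Take $\gamma = \sigma = \smat{2 & 1 \\ 1 & 1}$, so that $m = n = 1$ and all $a_i, b_j$ equal $1$. Every $t_{i,j}$ and every $\beta_j$ is $(1+\sqrt{5})/2$, so $\chi_{i,j} = 1$ exactly when $j$ is odd. Thus $\psi_\gamma(\sigma) = 2$ attains the bound $2mn$, and $\Psi_\gamma(\sigma) = -2(4-2) = -4$, in agreement with the value computed in~\cite{Mat24}.
\end{ex}

\end{document}
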